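\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CRT}{\mathfrak{T}}
\newcommand{\dT}{d_{\mathfrak{T}}}
\newcommand{\rt}{\mathrm{root}^*}

\title[The ant in high-dimensional labyrinths]{A short proof of the scaling limit for the ant in high-dimensional labyrinths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Arous, Cabezas and Fribergh showed that, under four conditions on a sequence of critical random graphs, the simple random walk scales to the Brownian motion on the integrated super-Brownian excursion. We give a short, self-contained proof of their theorem.

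It rests on one identity, valid for the walk and for its limit: on centered functions, the generator is inverted by integrating against the resistance metric. Tightness and the identification of the limit both follow from it. We use no local times, no time change and no invariance principle for trees or resistance forms.
\end{abstract}

\maketitle

\section{Introduction}

The ``ant in the labyrinth'' is de Gennes' name~\cite{dG} for the simple random walk on a critical percolation cluster. In high dimensions its spectral dimension was found by Kozma and Nachmias~\cite{KN}, and Croydon~\cite{Cr09} constructed the candidate for its scaling limit, the Brownian motion $B^{ISE}$ on the integrated super-Brownian excursion (ISE).

Ben Arous, Cabezas and Fribergh~\cite{BCF} proved that this limit arises for every sequence of random graphs $G_n$ with four properties. These concern a tree, the \emph{skeleton}, spanned in $G_n$ by $K$ marked points. Informally, for $K$ and $n$ large,
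\begin{enumerate}
\item[$(S)$] every vertex is close to the skeleton,
\item[$(G)$] the skeleton resembles the tree spanned by $K$ points of the ISE,
\item[$(V)$] the volume is spread along the skeleton in proportion to length,
\item[$(R)$] from the origin to a marked point, resistance is proportional to distance.
\end{enumerate}
They applied this criterion to branching random walks in~\cite{BCFb}, and a variant of it to lattice trees in~\cite{BCFc}. Our purpose is to give it a simple proof.

\subsection{Main result}

The limit is defined in Section~\ref{s:limit} and the conditions in Section~\ref{s:setting}. The following is Theorem~1.1 of~\cite{BCF}.

\begin{theorem}\label{thm}
Let $(G_n,(V^n_i)_{i\geq1})_{n\geq 1}$ be random augmented graphs satisfying $(S)$, $(G)_{\sigma_d,\sigma_\phi}$, $(V)_\nu$ and $(R)_\rho$, and let $X^{G_n}$ be the simple random walk on $G_n$ started at $0$. Then, under the annealed law,
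\[
\bigl(n^{-1/4}X^{G_n}_{tn^{3/2}}\bigr)_{t\geq0}\longrightarrow
\bigl(\sigma_\phi\sqrt{\sigma_d}\,B^{ISE}_{(\rho\nu\sigma_d)^{-1}t}\bigr)_{t\geq0}
\]
in distribution, for the topology of uniform convergence on compact sets.
\end{theorem}

\subsection{Discussing the earlier proofs}

\subsubsection{Relation with the original argument}
In~\cite{BCF}, following the strategy of~\cite{Cr08}, the walk is written as a time change of a Brownian motion on the skeleton. Most of the work goes into showing that the time change is linear. This takes uniform convergence of local times, a chaining argument and variance bounds for commute times. We keep the definitions of~\cite{BCF} and use none of its lemmas. The idea of spreading $(R)$ over the graph through the density of the marked points comes from Section~5 of that paper.

\subsubsection{Relation with resistance forms}
The closest work, and the shortest route to Theorem~\ref{thm} that we know of, is Croydon's invariance principle~\cite{Cr18}, which followed~\cite{ALW} and~\cite{CHK}. It states that convergence of resistance metrics and measures implies convergence of the associated processes. It is the tool used for percolation by Cabezas, Croydon and Fribergh~\cite{CCF}, starting from the geometric limit of Blanc-Renaudie and Hutchcroft~\cite{BH}.

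That route has two parts: a geometric statement like our Proposition~\ref{p:geom}, and the proof of the invariance principle itself. The latter relies on Kigami's theory~\cite{Ki}, on hitting time estimates for tightness, and on the convergence of resolvents of killed processes. One then returns from continuous to discrete time. We replace this whole second part by the three short lemmas of Section~\ref{s:walk} and a martingale argument. Thus Proposition~\ref{p:walk} is, in substance, a special case of~\cite{Cr18}, and our contribution there is the proof.

\subsubsection{What is borrowed}
That Green kernels are explicit in terms of resistances is classical, and it is also the starting point of~\cite{Cr18}. Proving convergence by perturbing test functions is the method of Trotter and Kurtz, and our last step is the usual uniqueness argument for martingale problems; see~\cite[Chapters 1 and 4]{EK}. The point of this paper is that here the perturbed test functions are given by a formula, so that nothing has to be estimated about the walk.

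Apart from textbook material, we quote only the facts about the limit listed in Section~\ref{s:limit} and Aldous' tightness criterion.

\subsection{Notations}

We write $d_G$ and $R^G$ for the graph distance and the effective resistance in a graph $G$ with unit conductances. Both are metrics, and $R^G\leq d_G$. A vertex $z$ \emph{separates} $x$ from $y$ if every path from $x$ to $y$ contains $z$; we allow $z\in\{x,y\}$. In that case
\begin{equation}\label{e:series}
\begin{aligned}
d_G(x,y)&=d_G(x,z)+d_G(z,y),\\
R^G(x,y)&=R^G(x,z)+R^G(z,y).
\end{aligned}
\end{equation}
See~\cite{LP} for these facts. In a rooted tree $T$, the set of descendants of $x$, including $x$, is $T_x$. The supremum norm is $\norm{\cdot}$.

\section{The Brownian motion on the ISE}\label{s:limit}

\subsection{The CRT and the $K$-ISE}

Let $(\CRT,\dT)$ be the continuum random tree (CRT), coded by a normalized Brownian excursion, with root $o$ and mass measure $\lambda$. It is a compact real tree, and $\lambda$ is a probability measure of full support. Given $\CRT$, let $\phi:\CRT\to\R^d$ be the continuous centered Gaussian field with covariance $\dT(o,x\wedge y)\,\mathrm{Id}$. The ISE is $\lambda\circ\phi^{-1}$. See~\cite{Al3,LG}.

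Given $(\CRT,\phi)$, let $U_1,U_2,\ldots$ be independent with law $\lambda$. Almost surely they are dense, and the subtree $\CRT^{(K)}$ spanned by $o,U_1,\ldots,U_K$ is binary, with these $K+1$ points as its leaves and with $2K-1$ edges. Equipped with the restrictions of $\dT$ and $\phi$, it is called the $K$-ISE. Its normalized length measure $\lambda^{(K)}$ satisfies
\begin{equation}\label{e:aldous}
\lambda^{(K)}\longrightarrow\lambda\quad\text{weakly as $K\to\infty$, almost surely,}
\end{equation}
by~\cite[Theorem 3(ii)]{Al1}; see~\cite[Lemma 2.3(g)]{Cr08} for this formulation.

\subsection{The process $B^{ISE}$}

The Brownian motion $B$ on $(\CRT,\dT,\lambda)$ was defined by Aldous~\cite{Al2} through a list of properties; for its existence see~\cite[Proposition 2.2]{Cr08}. We need only the following ones. It is a strong Markov process with continuous paths. If $x\neq z$, if $H_z$ is the hitting time of $z$ and if $h$ is continuous, then
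\begin{equation}\label{e:occ}
E_x\int_0^{H_z}h(B_s)\,ds=\int\bigl(\dT(x,z)+\dT(z,y)-\dT(x,y)\bigr)h(y)\,\lambda(dy).
\end{equation}
The kernel here is twice the distance from $z$ to the branch point of $x,y,z$.

We start $B$ at $o$ and set $B^{ISE}=\phi(B)$. For $d\geq8$ the map $\phi$ is injective and this is the Brownian motion on the ISE of~\cite{Cr09}. The dimension plays no other role.

\section{The setting of the abstract theorem}\label{s:setting}

\subsection{The skeleton of a graph}

Let $G$ be a finite connected graph with $0\in V(G)\subset\Z^d$. A \emph{cut-bond} is an edge whose removal disconnects $G$, and its \emph{cut-point} is its endpoint on the side of $0$. The \emph{bubble of the origin} is the set of vertices reached from $0$ without crossing a cut-bond.

Fix cut-points $V_1,\ldots,V_K$. Let $V^*$ consist of these points and of the cut-points of all cut-bonds that must be crossed to reach one of them from $0$. Let $\rt$ be the cut-point of the first such bond on the way to $V_1$, or $V_1$ if there is none. Two points of $V^*$ are neighbours in the graph $G(K)$ if some path of $G$ joins them without meeting $V^*$ elsewhere. We call $G(K)$ \emph{tree-like} if all its blocks are edges or triangles.

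In that case, replacing each triangle by a three-pronged star gives a tree $\T$ rooted at $\rt$, the \emph{skeleton}. Its edge lengths are those for which neighbours in $G(K)$ are at distance $d_G$. We also view $\T$ as a real tree, contracting any prong of length zero. It is embedded in $\R^d$ by leaving $V^*$ in place, sending the centre of each star to the barycentre of its tips, and interpolating linearly.

For $x\in V(G)$, let $\pi(x)$ be the last point of $V^*$ separating $x$ from $0$. We set $\pi(x)=\rt$ if there is no such point or if $x$ is in the bubble of the origin. The sets $\pi^{-1}(v)$ are the \emph{sausages}.

We will use three properties of this construction.
\begin{enumerate}
\item[(T1)] If $x,y,z\in V^*$ and $z$ is a vertex of the path from $x$ to $y$ in the combinatorial tree $\T$, then $z$ separates $x$ from $y$ in $G$.
\item[(T2)] On $V^*$, the distance of $\T$ is $d_G$. The leaves of $\T$ are among $\rt,V_1,\ldots,V_K$.
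\item[(T3)] If $\rt$ is a leaf other than $V_1$, then $\pi(v)=v$ for all $v\in V^*$.
\end{enumerate}
For (T1), a path of $G$ avoiding $z$, read at its visits to $V^*$, gives a path of $\T$ avoiding $z$. The first half of (T2) then follows from~\eqref{e:series}. The second holds because any other point of $V^*$ separates $\rt$ from some $V_i$. In (T3), $\rt$ separates $V_1$ from the bubble of the origin; being a leaf, it is the only point of $V^*$ in that bubble.

\subsection{Conditions for convergence}

A \emph{random augmented graph} is a random graph $G_n$ as above with a sequence $(V_i^n)_{i\geq1}$ of random cut-points, under a law $\mathbf P_n$. Let $\T^{(n,K)}$ be the skeleton of $V^n_1,\ldots,V^n_K$, let $\phi^{(n,K)}$ be its embedding and let $\lambda^{(n,K)}$ be its normalized length measure. Let $\Delta^{(n,K)}_{\Z^d}$ and $\Delta^{(n,K)}_{G_n}$ be the largest diameter of a sausage in $\Z^d$ and for $d_{G_n}$. The volume measure $\mu^{(n,K)}$ is obtained by letting each edge of $G_n$ give mass $1/n$ to $\pi(y)$, where $y$ is one of its endpoints.

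The \emph{shape} of a finite real tree is the rooted ordered tree formed by its root, leaves and branch points. Between two trees of the same shape there is a homeomorphism $\Upsilon$ which is linear on each edge of the shape. For two such trees with embeddings $\psi$ and $\psi'$, let $D$ be the largest difference between corresponding edge lengths plus $\sup_x\abs{\psi(x)-\psi'(\Upsilon x)}$, truncated at $1$. For different shapes, $D=1$.

\begin{definition}
The four conditions are as follows, with $\sigma_d,\sigma_\phi,\nu,\rho>0$ and $\sigma:=\sigma_\phi\sqrt{\sigma_d}$.

\smallskip\noindent\emph{Condition $(S)$.} For each $K$, the graph $G_n(K)$ is tree-like with probability tending to $1$. For each $\epsilon>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\mathbf P_n\bigl[n^{-1/4}\Delta^{(n,K)}_{\Z^d}+n^{-1/2}\Delta^{(n,K)}_{G_n}>\epsilon\bigr]=0.
\]

\smallskip\noindent\emph{Condition $(G)_{\sigma_d,\sigma_\phi}$.} For each $K$, the tree $\T^{(n,K)}$, with lengths multiplied by $n^{-1/2}$ and embedding $n^{-1/4}\phi^{(n,K)}$, converges in law for $D$ to $(\CRT^{(K)},\sigma_d\dT,\sigma\phi)$.

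\smallskip\noindent\emph{Condition $(V)_\nu$.} For each $\epsilon>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\mathbf P_n\Bigl[\sup_{x\in\T^{(n,K)}}\bigl\vert(\nu\lambda^{(n,K)}-\mu^{(n,K)})(\T^{(n,K)}_x)\bigr\vert>\epsilon\Bigr]=0.
\]

\smallskip\noindent\emph{Condition $(R)_\rho$.} For each $i$, $R^{G_n}(0,V^n_i)/d_{G_n}(0,V^n_i)\to\rho$ in probability.
\end{definition}

\begin{remark}
In~\cite{BCF} the $V_i^n$ are i.i.d.\ and $(S)$ has $\sup_n$ in place of $\limsup_n$; we need neither. As there, edges are counted without orientation, so that $\abs{E(G_n)}/n\to\nu$. The formula for $\mu^{(n,K)}$ in~\cite{BCF} omits the edges with both ends in $V^*$, which makes no difference to $(V)$. Indeed, they are edges of $G_n(K)$, so there are at most $2\abs{V^*}\leq2+2\sum_{i\leq K}d_{G_n}(\rt,V^n_i)$ of them, and this is of order $n^{1/2}$ for fixed $K$ by $(G)$.
\end{remark}

\subsection{Sketch of proof}

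Put
\begin{equation}\label{e:scales}
r_n=\frac{R^{G_n}}{\rho\sigma_dn^{1/2}},\qquad m_n(x)=\frac{\deg(x)}{2\nu n},\qquad N_n=\rho\sigma_d\nu n^{3/2}.
\end{equation}
The four conditions show that $(G_n,r_n,m_n)$ is close to $(\CRT,\dT,\lambda)$. If $h$ is centered, the generator of $B$ maps $\int\dT(\cdot,y)h(y)\lambda(dy)$ to $h$. In the same way, the generator of the walk sped up by $N_n$ maps $\sum_yr_n(\cdot,y)h(y)m_n(y)$ to $h$. These two functions are uniformly close. Hence the walk almost solves the martingale problem of $B$, and this gives both tightness and the limit.

\section{Proof of the abstract theorem}

The theorem follows from two propositions, proved in Sections~\ref{s:geom} and~\ref{s:walk}. The first involves no walk, and the second no random environment.

\begin{proposition}\label{p:geom}
Assume $(S)$, $(G)$, $(V)$ and $(R)$. Every subsequence has a further subsequence along which the graphs $G_n$ can be coupled with $(\CRT,\phi)$ so that, almost surely, there are maps $p_n:V(G_n)\to\CRT$ with $p_n(0)=o$ and
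\begin{gather}
\max_{x,y}\abs{r_n(x,y)-\dT(p_nx,p_ny)}\longrightarrow0,\label{e:res}\\
m_n\circ p_n^{-1}\longrightarrow\lambda\quad\text{weakly},\label{e:vol}\\
\max_x\bigl\vert n^{-1/4}x-\sigma\phi(p_nx)\bigr\vert\longrightarrow0.\label{e:space}
\end{gather}
\end{proposition}

\begin{proposition}\label{p:walk}
Fix a realization of $\CRT$ on which $B$ is defined, and deterministic graphs $G_n$ with maps $p_n$ satisfying $p_n(0)=o$, \eqref{e:res} and~\eqref{e:vol}. Then
\[
Y^n_t:=p_n\bigl(X^{G_n}_{\lfloor N_nt\rfloor}\bigr),\qquad t\geq0,
\]
converges in law to $B$ in the Skorohod topology.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}]
It is enough to prove the convergence along the subsequences given by Proposition~\ref{p:geom}. Condition on the coupled environments. By Proposition~\ref{p:walk}, the continuity of $\phi$ and~\eqref{e:space}, the process $n^{-1/4}X^{G_n}_{\lfloor N_nt\rfloor}$ converges in law to $\sigma\phi(B_t)$. The limit is continuous, so the convergence holds for the locally uniform topology, with or without linear interpolation. Now replace $t$ by $t/(\rho\nu\sigma_d)$ and average over the environments, using bounded convergence.
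\end{proof}

\section{Resistance and volume estimates}\label{s:geom}

In this section we prove Proposition~\ref{p:geom}.

\subsection{The coupling}

By $(G)$ and Skorohod's representation theorem, for each $K$ we can couple $(G_n,(V^n_i)_{i\leq K})$ with $(\CRT,\phi,(U_i)_{i\geq1})$ so that the $D$-distance $D_{n,K}$ between the two trees in $(G)$ tends to $0$ in probability as $n\to\infty$. Set
\begin{align*}
\epsilon_{n,K}={}&KD_{n,K}+n^{-1/4}\Delta^{(n,K)}_{\Z^d}+n^{-1/2}\Delta^{(n,K)}_{G_n}\\
&+\sup_x\bigl\vert(\nu\lambda^{(n,K)}-\mu^{(n,K)})(\T^{(n,K)}_x)\bigr\vert
+\max_{i\leq K}\Bigl\vert\frac{R^{G_n}(0,V^n_i)}{d_{G_n}(0,V^n_i)}-\rho\Bigr\vert,
\end{align*}
with $\epsilon_{n,K}=\infty$ if some term is undefined. The four conditions give $\lim_K\limsup_n\mathbf P[\epsilon_{n,K}>\epsilon]=0$ for all $\epsilon>0$. So we can choose $K_j\uparrow\infty$, and $n_j\uparrow\infty$ in the given subsequence, with $\mathbf P[\epsilon_{n_j,K_j}>1/j]\leq2^{-j}$.

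Sample $(\CRT,\phi,(U_i))$ once and, given it, sample each augmented graph $G_{n_j}$ according to its coupling. By the Borel--Cantelli lemma, $\epsilon_{n_j,K_j}\to0$ almost surely. We fix a realization for which this and the properties in Section~\ref{s:limit} hold, and the rest of the section is deterministic. We write $n$, $K$, $\T$, $V_i$ for $n_j$, $K_j$, $\T^{(n,K)}$, $V_i^n$, and take $j$ large.

\subsection{The maps $p_n$}

Let $d_n$ denote the distance, in $G_n$ or in $\T$, divided by $\sigma_dn^{1/2}$. By (T2) the two meanings agree on $V^*$.

Since $D_{n,K}<1$, the trees $\T$ and $\CRT^{(K)}$ have the same shape, and we have the homeomorphism $\Upsilon:\T\to\CRT^{(K)}$. The differences between the lengths of corresponding edges, measured with $d_n$ and $\dT$, add up to at most $2KD_{n,K}/\sigma_d$, which tends to $0$. Therefore
\begin{equation}\label{e:ups}
\sup_{x,y\in\T}\abs{d_n(x,y)-\dT(\Upsilon x,\Upsilon y)}\longrightarrow0.
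\end{equation}
As the total length of $\CRT^{(K)}$ is at least $\dT(o,U_1)>0$, the same bound shows that $\lambda^{(n,K)}\circ\Upsilon^{-1}-\lambda^{(K)}$ tends to $0$ in total variation. By~\eqref{e:aldous},
\begin{equation}\label{e:length}
\lambda^{(n,K)}\circ\Upsilon^{-1}\longrightarrow\lambda\quad\text{weakly}.
\end{equation}

The tree $\T$ has $K+1$ leaves, so by (T2) they are the distinct points $\rt,V_1,\ldots,V_K$. Hence $\Upsilon$ maps $\{V_i\}_{i\leq K}$ onto $\{U_i\}_{i\leq K}$. Also (T3) applies, so $x$ and $\pi(x)$ always lie in the same sausage, and
\begin{equation}\label{e:close}
\max_{x\in V(G_n)}\bigl(d_n(x,\pi x)+n^{-1/4}\abs{x-\pi x}\bigr)\longrightarrow0.
\end{equation}

Define $p_n=\Upsilon\circ\pi$. Then $p_n(0)=o$. Since $\phi^{(n,K)}$ is the identity on $V^*$, we have $\vert n^{-1/4}\pi x-\sigma\phi(p_nx)\vert\leq D_{n,K}$, and~\eqref{e:space} follows from~\eqref{e:close}. Moreover, \eqref{e:ups} and~\eqref{e:close} give
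\begin{equation}\label{e:dist}
\max_{x,y\in V(G_n)}\abs{d_n(x,y)-\dT(p_nx,p_ny)}\longrightarrow0.
\end{equation}

\subsection{Resistances: proof of \eqref{e:res}}

By~\eqref{e:dist}, we must show that $w:=r_n-d_n$ tends to $0$ uniformly. As $r_n$ is a metric bounded by $d_n/\rho$, we have, with $C=1+1/\rho$,
\begin{equation}\label{e:lip}
\abs{w(x,y)-w(x',y')}\leq C\bigl(d_n(x,x')+d_n(y,y')\bigr).
\end{equation}
In view of~\eqref{e:close}, it suffices to consider $x,y\in V^*$.

The $U_i$ are dense in the compact space $\CRT$, so by~\eqref{e:ups}
\[
\delta_n:=\sup_{x\in\T}\min_{i\leq K}d_n(x,V_i)\longrightarrow0.
\]
The last term of $\epsilon_{n,K}$ tends to $0$ and $d_n$ is bounded by~\eqref{e:dist}, so $\max_{i\leq K}\abs{w(0,V_i)}\to0$. With~\eqref{e:lip} and $d_n(0,\rt)\to0$, this gives
\[
\eta_n:=\max_{x\in V^*}\abs{w(\rt,x)}\longrightarrow0.
\]
Every edge of the combinatorial tree $\T$ has $d_n$-length at most $2\delta_n$, because its midpoint is within $\delta_n$ of some $V_i$ and its interior contains none.

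Now take $x,y\in V^*$ and let $b$ be the branch vertex of $\rt,x,y$ in that tree. If $b\in V^*$, put $x'=y'=b$. Otherwise $b$ is the centre of a star, and we let $x'$ and $y'$ be its tips in the directions of $x$ and $y$. In both cases $d_n(x',y')\leq4\delta_n$. By (T1) and~\eqref{e:series},
\begin{align*}
w(x,y)&=w(x,x')+w(x',y')+w(y',y),\\
w(x,x')&=w(\rt,x)-w(\rt,x'),
\end{align*}
and likewise for $w(y',y)$. Hence $\abs{w(x,y)}\leq4\eta_n+4C\delta_n$, which proves~\eqref{e:res}.

\subsection{Volume: proof of \eqref{e:vol}}

Consider the signed measure
\[
\xi_n=(\nu^{-1}\mu^{(n,K)}-\lambda^{(n,K)})\circ\Upsilon^{-1}.
\]
For $z\in\CRT$, the set $\Upsilon^{-1}(\CRT_z)$ is either empty or of the form $\T_x$. Hence $\xi_n(\CRT_z)\to0$ for every $z$. The case $z=o$ shows that the total variation of $\xi_n$ stays bounded.

Every $f\in C(\CRT)$ is a uniform limit of linear combinations of the indicators $\mathbf 1_{\CRT_z}$. To see this, cover $\CRT$ by finitely many closed balls of radius $\delta$. Let $A$ consist of $o$ and of the point of each ball nearest to $o$, which is an ancestor of the whole ball. The last ancestor $a(y)$ of $y$ in $A$ is then within $2\delta$ of $y$. Writing $a^-$ for the last strict ancestor of $a$ in $A$, we have the telescoping sum
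\[
f(a(y))=f(o)+\sum_{a\in A\setminus\{o\}}\bigl(f(a)-f(a^-)\bigr)\mathbf 1_{\CRT_a}(y).
\]

It follows that $\int f\,d\xi_n\to0$ for all $f\in C(\CRT)$. So, by~\eqref{e:length}, $\nu^{-1}\mu^{(n,K)}\circ\Upsilon^{-1}\to\lambda$. In this measure, each edge $\{y,z\}$ of $G_n$ gives mass $1/(\nu n)$ to one of $p_ny$ and $p_nz$. In $m_n\circ p_n^{-1}$, it splits the same mass equally between them. These two points are uniformly close by~\eqref{e:dist}, and~\eqref{e:vol} follows. This completes the proof of Proposition~\ref{p:geom}.\qed

\section{Convergence of the walk}\label{s:walk}

In this section we prove Proposition~\ref{p:walk}. For $h\in C(\CRT)$ put
\[
\mathcal Rh(x)=\int\dT(x,y)h(y)\,\lambda(dy).
\]
We call $(u,h)\in C(\CRT)^2$ a \emph{test pair} if $\int h\,d\lambda=0$ and $u-\mathcal Rh$ is constant. Test pairs form a vector space.

\subsection{Inverting the two generators}

\begin{lemma}\label{l:cont}
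For $f\in C(\CRT)$ and $\alpha>0$, let $u(x)=E_x\int_0^\infty e^{-\alpha t}f(B_t)\,dt$. Then $(u,\alpha u-f)$ is a test pair. Moreover, the first components of test pairs are dense in $C(\CRT)$.
\end{lemma}

\begin{proof}
Let $x\neq z$. By~\eqref{e:occ}, $E_xH_z\leq2\dT(x,z)$. The strong Markov property gives
\[
u(x)-u(z)=E_x\int_0^{H_z}e^{-\alpha t}f(B_t)\,dt-E_x\bigl[1-e^{-\alpha H_z}\bigr]u(z),
\]
which is at most $2\norm fE_xH_z$ in absolute value. So $u$ and $h:=\alpha u-f$ are continuous.

Let $(P_t)$ be the semigroup of $B$. Differentiating $P_tu=e^{\alpha t}\int_t^\infty e^{-\alpha s}P_sf\,ds$ gives $P_tu-u=\int_0^tP_sh\,ds$. Hence $u(B_t)-\int_0^th(B_s)\,ds$ is a continuous martingale, bounded by $\norm u+t\norm h$. Stopping it at the integrable time $H_z$ and using~\eqref{e:occ},
\[
u(z)-u(x)=\dT(x,z)\int h\,d\lambda+\mathcal Rh(z)-\mathcal Rh(x).
\]
Exchanging $x$ and $z$ and adding shows that $\int h\,d\lambda=0$. The display then says that $u-\mathcal Rh$ is constant.

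Finally, $\alpha u\to f$ boundedly and pointwise as $\alpha\to\infty$. A finite signed measure that annihilates all first components therefore annihilates every $f\in C(\CRT)$. Density follows from the Hahn--Banach and Riesz theorems.
\end{proof}

\begin{lemma}\label{l:disc}
Let $Q$ be the transition matrix of the simple random walk on a finite connected graph $G\ni0$. If $\sum_yh(y)\deg(y)=0$, then
\[
g(x)=\frac12\sum_yR^G(x,y)h(y)\deg(y)\quad\text{satisfies}\quad(Q-I)g=h.
\]
\end{lemma}

\begin{proof}
Let $v_y$ be the potential of the unit current from $y$ to $0$, with $v_y(0)=0$. Thus $\deg(x)(I-Q)v_y(x)=\mathbf 1_{x=y}-\mathbf 1_{x=0}$, and $v_y(x)=v_x(y)$ by reciprocity. Since $v_x-v_y$ is a potential of the unit current from $x$ to $y$,
\[
R^G(x,y)=R^G(0,x)+R^G(0,y)-2v_y(x).
\]
As $h$ is centered, $g$ equals a constant minus $\sum_yh(y)\deg(y)v_y$. Applying $Q-I$, and using again that $h$ is centered, gives the claim.
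\end{proof}

\subsection{Approximate martingales}

Write $X=X^{G_n}$ and $\mathcal F^n_t=\sigma(X_k:k\leq N_nt)$.

\begin{lemma}\label{l:mart}
For each test pair $(u,h)$, there are constants $\gamma_n\to0$ and right-continuous $(\mathcal F^n_t)$-martingales $M^n$ such that
\[
\Bigl\vert u(Y^n_t)-\int_0^th(Y^n_s)\,ds-M^n_t\Bigr\vert\leq(1+t)\gamma_n\qquad\text{for all }t\geq0.
\]
\end{lemma}

\begin{proof}
Write $u=c+\mathcal Rh$. Let $h_n$ be $h\circ p_n$ minus its $m_n$-average, and set
\[
u_n(x)=c+\sum_yr_n(x,y)h_n(y)m_n(y).
\]
By~\eqref{e:scales} and Lemma~\ref{l:disc}, $(Q-I)u_n=h_n/N_n$. Therefore
\[
M^n_t=u_n\bigl(X_{\lfloor N_nt\rfloor}\bigr)-\frac1{N_n}\sum_{k<\lfloor N_nt\rfloor}h_n(X_k)
\]
is a martingale. The inequality in the statement holds with
\[
\gamma_n=\norm{u_n-u\circ p_n}+\norm{h_n-h\circ p_n}+\norm h/N_n.
\]
The second term tends to $0$ by~\eqref{e:vol}, since $\int h\,d\lambda=0$. By this and~\eqref{e:res}, we have $u_n=c+F_n\circ p_n+o(1)$ uniformly, where
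\[
F_n(z)=\int\dT(z,y)h(y)\,(m_n\circ p_n^{-1})(dy).
\]
The functions $F_n$ are uniformly Lipschitz and converge pointwise to $\mathcal Rh$ by~\eqref{e:vol}. Hence they converge uniformly, and $\gamma_n\to0$.
\end{proof}

\subsection{Tightness}

We use Aldous' criterion (\cite{Al78}; see~\cite[Theorems 16.10 and 16.11]{Ka}). It states that c\`adl\`ag processes $Y^n$ in a compact metric space are tight if the distance between $Y^n_{\tau_n}$ and $Y^n_{\tau_n+\theta_n}$ tends to $0$ in probability, for all uniformly bounded stopping times $\tau_n$ and all positive constants $\theta_n\to0$.

Fix $\epsilon>0$ and a finite $\epsilon$-net $Z$ of $\CRT$. By Lemma~\ref{l:cont}, for each $z\in Z$ there is a test pair $(u^z,h^z)$ with $\norm{u^z-\dT(z,\cdot)}\leq\epsilon$. Let $\zeta$ be the first point of $Z$, in some fixed order, within $\epsilon$ of $Y^n_{\tau_n}$. Then
\[
\dT(Y^n_{\tau_n},Y^n_{\tau_n+\theta_n})\leq u^\zeta(Y^n_{\tau_n+\theta_n})-u^\zeta(Y^n_{\tau_n})+4\epsilon.
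\]
The variable $\zeta$ is $\mathcal F^n_{\tau_n}$-measurable and takes finitely many values. By Lemma~\ref{l:mart} and optional stopping, the right side has expectation at most $\theta_n\max_{z\in Z}\norm{h^z}+4\epsilon+o(1)$. As $\epsilon$ is arbitrary, $(Y^n)$ is tight.

Neighbours in $G_n$ are at resistance at most $1$, so by~\eqref{e:res} the jumps of $Y^n$ tend to $0$ uniformly. Every limit point therefore has continuous paths.

\subsection{Identification of the limit}

Let $Y$ be a limit point, so that $Y_0=o$. Fix $s\geq0$, and let $\Phi$ be a continuous function of finitely many values of $Y$ at times in $[0,s]$. Take $f$, $\alpha$ and $u$ as in Lemma~\ref{l:cont}, and set
\[
\psi(t)=E[\Phi\,u(Y_{s+t})],\qquad\chi(t)=E[\Phi\,f(Y_{s+t})].
\]
Both functions are bounded and continuous. Passing to the limit in Lemma~\ref{l:mart} for the pair $(u,\alpha u-f)$ gives
\[
\psi(t)-\psi(0)=\int_0^t\bigl(\alpha\psi(r)-\chi(r)\bigr)\,dr.
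\]
Thus $(e^{-\alpha t}\psi)'=-e^{-\alpha t}\chi$. Integrating over $[0,\infty)$ and recalling the definition of $u$,
\[
\int_0^\infty e^{-\alpha t}\chi(t)\,dt=\psi(0)=\int_0^\infty e^{-\alpha t}E[\Phi\,P_tf(Y_s)]\,dt.
\]
This holds for every $\alpha>0$, and both integrands are continuous in $t$. By uniqueness of Laplace transforms,
\[
E[\Phi\,f(Y_{s+t})]=E[\Phi\,P_tf(Y_s)]\qquad\text{for all }t\geq0.
\]
So $Y$ is a Markov process started at $o$ with the semigroup of $B$, and it has the law of $B$. This proves Proposition~\ref{p:walk}, and with it Theorem~\ref{thm}.\qed

\section*{Glossary of notations}

\begin{center}
\begin{tabular}{ll}
$\CRT$, $\dT$, $o$, $\lambda$, $\phi$ & the CRT, its metric, root, mass and embedding\\
$\CRT^{(K)}$, $\lambda^{(K)}$ & the $K$-ISE and its normalized length measure\\
$\T^{(n,K)}$, $V^*$, $\pi$ & the skeleton, its cut-points, the projection on them\\
$\lambda^{(n,K)}$, $\mu^{(n,K)}$ & length and volume measures on the skeleton\\
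$d_n$, $r_n$, $m_n$, $N_n$ & rescaled distance, resistance, degree; the time scale\\
$p_n$, $Y^n$ & the map from $G_n$ to $\CRT$ and the image of the walk
\end{tabular}
\end{center}

\end{document}
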